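\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Epidemics started by a single case on graphons]{On the continuum limit of epidemics started by a single case: universality of the epidemic curve on graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stochastic SIR epidemic, with general infectivity profiles, on any sequence of weighted graphs converging in the cut norm to an irreducible graphon $W$. Only one vertex, or $o(n)$ vertices, is initially infected. If $W$ is square integrable, we prove that after a random delay a major outbreak follows, uniformly in time, one deterministic curve, which depends neither on the graphs nor on the initial cases. For the classical SIR model the same holds on all integrable power law graphons. It fails for a graphon that belongs to $L^p$ for every $p<2$. We also find the probability of a major outbreak for every irreducible integrable graphon.
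\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the course of an epidemic that enters a large network through a single vertex. Ayuso de Dios, Dovetta and Spinolo \cite{ADS} considered the SIR differential equations on graphs converging in the cut norm to a graphon $W$. Under an $L^2$ bound or a degree bound, they proved convergence on bounded time intervals to the system
\begin{equation}\label{SIR}
\partial_t s=-s\int_0^1W(x,y)\beta(y)i(t,y)\,dy,\qquad
\partial_t i=-\partial_ts-\gamma i,\qquad \partial_t r=\gamma i,
\end{equation}
which we have written with time-independent coefficients. Limits of this kind have also been derived from stochastic models on random graphs \cite{DFG,KHT,PPV}.

These theorems are informative when a positive fraction of the population is infected at time zero. A real epidemic begins with a handful of cases. Its early phase is random, may last for a time that diverges with the size of the graph, and takes place on sets of vertices too small to be seen by the cut norm. It is therefore unclear whether the graphon determines what happens next. We show that for a large class of graphons it determines the whole macroscopic course of the outbreak, apart from its date.

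\smallskip
We first describe the model. Let $\G_n$ be a graph with vertices $1,\dots,n$ and weights $A^n_{jk}=A^n_{kj}\ge0$. As in \cite{ADS}, we identify a vector with the step function equal to its $j$-th entry on $I^n_j=\,](j-1)/n,j/n[$, and the matrix $A^n$ with a step function $W_n$ on $[0,1]^2$. A \emph{graphon} is a symmetric function $W\in L^1([0,1]^2;\rr_+)$. It is \emph{irreducible} if $\iint_{S\times S^c}W>0$ whenever $0<|S|<1$. We write $T$ and $T_n$ for the integral operators with kernels $W$ and $W_n$, and $\|W\|_\Box=\sup_{S,S'}|\iint_{S\times S'}W|$ for the cut norm.

Each vertex $k$ carries an independent random \emph{profile} $\Lambda^n_k$. This is a continuous nondecreasing function that vanishes on $]-\infty,0]$, and $\Lambda^n_k(a)$ is the total infectivity of $k$ up to age of infection $a$. If $k$ is infected at time $\tau_k$, it contacts $j$ at the points of a Poisson process with mean function
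\[
t\mapsto n^{-1}A^n_{jk}\Lambda^n_k(t-\tau_k).
\]
Given the profiles, these processes are independent. A vertex is infected at the first contact it receives, and never again. The vertices of a set $S_n$ are infected at time $0$. This set may be random, provided it is independent of the profiles and of the contacts. We put
\[
U^n_j(t)=\one_{\{\tau_j\le t\}},\qquad Z_n=\int_0^1U^n(+\infty,x)\,dx,
\]
so that $Z_n$ is the fraction of vertices ever infected. Our standing assumptions are the following.
\begin{itemize}
\item[(H1)] $\|W_n-W\|_\Box\to0$ for an irreducible graphon $W$.
\item[(H2)] $\E\Lambda^n_k(a)=\int_0^ab^n_k$, where $b^n_k\le\bar b$ for a fixed $\bar b\in L^1(\rr_+)$. Moreover $b^n\to b$ in $L^1([0,1]\times\rr_+)$, and $R(y):=\int_0^\infty b(y,a)\,da>0$ for a.e.\ $y$.
\item[(H3)] The variables $\ell^n_k:=\Lambda^n_k(+\infty)$ are uniformly integrable. There are probability laws $\nu_y$ on $\rr_+$ such that, for every $z\ge0$, the step function $g^n(\cdot,z)$ with values $1-\E e^{-z\ell^n_k}$ converges in $L^1(0,1)$ to $g(y,z):=1-\int e^{-z\ell}\nu_y(d\ell)$.
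\end{itemize}
No bound is imposed on the weights or on the degrees. The \emph{Markov SIR model} is the case $\Lambda^n_k(a)=\beta^n_k\min\{a,D_k\}$, with $D_k$ exponential of rate $\gamma^n_k$. It satisfies (H2)--(H3), with $b=\beta e^{-\gamma a}$, if $\beta^n,\gamma^n$ stay between positive constants and converge in $L^1$. Latent periods and non-exponential infectious periods are also allowed.

Set $f(z)=1-e^{-z}$ and
\[
(b*u)(t,y)=\int_0^\infty b(y,a)u(t-a,y)\,da,\qquad \K u(t)=T\big((b*u)(t)\big).
\]
The limit equation is the Kermack--McKendrick equation on the whole time axis,
\begin{equation}\label{KM}
u(t)=f(\K u(t)),\qquad t\in\rr .
\end{equation}

\begin{definition}
An \emph{outbreak solution} is a solution $u:\rr\times[0,1]\to[0,1]$ of \eqref{KM} that is nondecreasing in $t$, is not identically zero, and satisfies $u(-\infty,\cdot)=0$ a.e.
\end{definition}

In the Markov case, $s=1-u$, $r=\int_0^\infty\gamma e^{-\gamma a}u(t-a)\,da$ and $i=u-r$ form a solution of \eqref{SIR} that leaves the disease-free state at $t=-\infty$.

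The reproduction number is $R_0=\|\sqrt R\,T\sqrt R\|_{L^2\to L^2}\in\,]0,+\infty]$. If $R_0>1$, each of the equations
\begin{equation}\label{stat}
\rho=f\big(T(R\rho)\big),\qquad \pi=g(\cdot,T\pi)
\end{equation}
has exactly one nonzero nonnegative solution (Lemma \ref{l:fix}). We put $\bar\rho=\int_0^1\rho$ and call $\M_n=\{Z_n\ge\bar\rho/2\}$ a \emph{major outbreak}. Since $U^n$ takes only the values $0$ and $1$, we measure convergence in the norm
\[
\|h\|_*=\max_{x\in[0,1]}\Big|\int_0^xh(y)\,dy\Big|,
\]
which metrizes weak$^*$ convergence on bounded subsets of $L^\infty(0,1)$. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H3)}, $R_0>1$, and one of the following conditions.
\begin{description}
\item[$\bullet$ {\sc Case 1}] $T$ is compact on $L^2(0,1)$, as happens whenever $W\in L^2([0,1]^2)$.
\item[$\bullet$ {\sc Case 2}] $c_0w(x)w(y)\le W(x,y)\le C_0w(x)w(y)$ for a positive $w\in L^1(0,1)$ and positive constants $c_0,C_0$. Moreover $b(y,a)=\beta(y)e^{-\gamma a}$, where $\gamma>0$ is constant and $\beta$ lies between two positive constants.
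\end{description}
Then there is exactly one outbreak solution $u$, up to translations in time, and $u(+\infty)=\rho$. If $|S_n|/n\to0$ in probability, there are random times $t_n$ such that
\begin{equation}\label{mainconv}
\one_{\M_n}\sup_{t\in\rr}\|U^n(t_n+t)-u(t)\|_*\to0
\quad\text{and}\quad \one_{\M_n^c}Z_n\to0\qquad\text{in probability.}
\end{equation}
\end{theorem}

We add some comments. First, $t_n$ can be taken to be the time at which a fixed fraction of the vertices has been infected. We do not identify its law, which depends on more than the graphon, for instance on $|S_n|$. In the Markov case the three compartments converge separately, and the deterministic system of \cite{ADS} selects the same curve when its initial infection vanishes (Remarks \ref{r:sir} and \ref{r:ode}).

Second, {\sc Case 2} contains all the power laws $W=(xy)^{-\mu}$ with $0<\mu<1$. For $\mu\ge1/2$ the degrees have infinite variance and $R_0=+\infty$.

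Third, the theorem covers dense graphs, rescaled sparse graphs, and also random graphs of bounded mean degree. For the latter, join $j$ and $k$ by a Poisson number of edges with mean $A^n_{jk}/n$, and let each edge transmit at rate $\beta$. These edges matter only when the first of $j,k$ is infected, and can be revealed at that moment. So, averaged over the graph, the epidemic is the model above with $\Lambda_k(a)=1-e^{-\beta\min\{a,D_k\}}$.

The next result says how likely the event $\M_n$ is. It needs neither {\sc Case 1} nor {\sc Case 2}.

\begin{theorem}\label{thm:prob}
Assume {\rm(H1)--(H3)} and $R_0>1$. Let $p^n_j$ be the probability of $\M_n$ when $S_n=\{j\}$. Then $p^n\to\pi$ in $L^1(0,1)$. In particular, a uniformly chosen initial case causes a major outbreak with probability tending to $\int_0^1\pi>0$.
\end{theorem}

Finally, the exponent $2$ in {\sc Case 1} cannot be lowered. The graphon in the next theorem belongs to $L^p$ for every $p<2$, and its operator is bounded on $L^2$.

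\begin{theorem}\label{thm:non}
Assume {\rm(H1)--(H3)} with $W(x,y)=1/\max\{x,y\}$, $b(y,a)=b(a)$ and $R>1/4$. Then $R_0=4R>1$, and there is a nonempty open interval $J\subset\rr_+$ such that the following holds for every $\lambda\in J$.
\begin{itemize}
\item[(i)] There is an outbreak solution $u_\lambda$ for which $e^{-\lambda t}\int_0^1u_\lambda(t,x)\,dx$ has a finite positive limit as $t\to-\infty$.
\item[(ii)] There are random sets $S_n$ with $\E|S_n|=o(n)$, and times $t_n$, such that $\sup_t\|U^n(t_n+t)-u_\lambda(t)\|_*\to0$ in probability.
\end{itemize}
\end{theorem}

On one sequence of graphs, a vanishing fraction of initial cases can thus produce a continuum of curves, no two of which are translates of each other.

\smallskip
We now compare these results with the closest earlier work.
\begin{itemize}
\item[(i)] For a homogeneous population, Diekmann \cite{D} proved that small introductions select a unique solution of \eqref{KM}. Stochastic versions are known for finitely many types and for configuration models \cite{BR,BHK,JLW}; see also \cite{BHI} for block models. These proofs use the specific structure of the network model, whereas (H1) gives no information on small sets of vertices.
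\item[(ii)] On a fixed graphon, Keliger \cite{Kel} proved universality of the curve for the deterministic SIS equation. He assumes that $W$ is a step function, or is bounded above and below with a large enough spectral gap, or has rank one with eigenfunction in $L^{2+\ee}$. He states the expectation that the phenomenon extends to SIR and SEIR models. Theorem \ref{thm:main} proves this for the stochastic process, with no such restrictions.
\item[(iii)] For undirected percolation, the size of the giant component under cut convergence was found by Bollob\'as, Borgs, Chayes and Riordan \cite{BBCR} and by Bollob\'as, Janson and Riordan \cite{BJR10}. This corresponds to the final state of our model when the $\ell^n_k$ all equal the same constant. In general the percolation is directed, arcs leaving the same vertex are dependent, and $\pi\ne\rho$. Independent directed percolation on expanders with a local limit is treated in \cite{ABS}.
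\end{itemize}

The proof of Theorem \ref{thm:main} never follows the early phase. Using Sellke's construction \cite{Sel}, we show that $U^n$ solves \eqref{KM} up to an error that is small uniformly over \emph{all} times. The problem then reduces to classifying outbreak solutions. In {\sc Case 1} we do this with Laplace transforms, in the spirit of \cite{DK} and of the Lyapunov--Perron construction of unstable manifolds. For Theorem \ref{thm:prob} we replace the sprinkling of \cite{BBCR,BJR10} by a large deviation bound combined with Harris' inequality.

\subsection*{Paper outline}
Preliminary results are in \S\ref{s:prel}. In \S\ref{s:conv} we prove convergence to the set of outbreak solutions, for every irreducible integrable graphon. In \S\ref{s:uniq} we prove uniqueness and complete the proof of Theorem \ref{thm:main}. Theorems \ref{thm:prob} and \ref{thm:non} are proved in \S\ref{s:prob} and \S\ref{s:non}. Appendix \ref{s:tools} states the classical results that we quote.

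\subsection*{Notation}
We write $\langle h,h'\rangle=\int_0^1hh'$, $\bar R=\|\bar b\|_1$, $d=T1$ and $d_n=T_n1$. The operator with kernel $\min\{W,M\}$ is $T^{[M]}$. Unmarked operator norms refer to $L^2(0,1)$. A set of vertices is identified with the union of the corresponding intervals when it appears in an integral or an indicator. We often drop the superscript $n$.

\section{Preliminary results}\label{s:prel}

\subsection{Consequences of (H1)}
Splitting test functions into positive and negative parts gives the standard bound
\begin{equation}\label{cut}
\|(T_n-T)h\|_1\le4\|W_n-W\|_\Box\|h\|_\infty .
\end{equation}
In particular $d_n\to d$ in $L^1$. Approximating $W$ in $L^1$ by step functions, we see that $T$ maps bounded subsets of $L^\infty$ to relatively compact subsets of $L^1$, and that for every $\ee>0$ there is $C_\ee$ with
\begin{equation}\label{weakstrong}
\|Th\|_1\le\ee\|h\|_\infty+C_\ee\|h\|_* .
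\end{equation}
Irreducibility will be used in the following form:
\begin{equation}\label{irr}
\text{if $h\ge0$ and $Th=0$ a.e.\ on $\{h=0\}$, then $h=0$ a.e.\ or $h>0$ a.e.}
\end{equation}
A version of the next lemma appears in \cite{BJR10}.

\begin{lemma}\label{l:heavy}
For every $\eta>0$ we have $n^{-2}\sum_{j,k}A_{jk}\one_{\{A_{jk}>\eta n\}}\to0$.
\end{lemma}

\begin{proof}
The $d_n$ are uniformly integrable. It is therefore enough to consider, for fixed $K$, the part $H_n$ of the sum that comes from rows with $d_n(j)\le K$. Each such row has at most $K/\eta$ entries exceeding $\eta n$. Let $X$ contain each vertex independently with probability $p$. Let $Y$ be the set of columns of the entries of $H_n$ whose row is in $X$. Then $|Y|\le(K/\eta)|X|$, and for every $M$
\[
pH_n\le\E\iint_{X\times Y}W_n\le\|W_n-W\|_\Box+\frac{MK}\eta\Big(p^2+\frac pn\Big)+p\|(W-M)_+\|_1 .
\]
Divide by $p$, and let $n\to\infty$, $p\to0$ and $M\to\infty$, in this order.
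\end{proof}

\subsection{The stationary equations}
From now on we assume $R_0>1$. The next lemma applies to $g(y,z)=R(y)f(z)$, where the fixed point is $R\rho$. It also applies to the function $g$ of (H3), because $\nu_y$ has mean $R(y)>0$ by uniform integrability. The symmetry argument for uniqueness is that of \cite{BJR07}.

\begin{lemma}\label{l:fix}
Let $g$ be bounded and measurable. Assume that $g(y,\cdot)$ is increasing and strictly concave on $\rr_+$, with $g(y,0)=0$ and $\partial_zg(y,0)=R(y)$. For $h\ge0$ and $0<\kappa<1$ set
\[
\Psi(h)=g(\cdot,Th),\qquad \Psi_\kappa(h)=\Big(g\big(\cdot,(T^{[1/\kappa]}h-\kappa)_+\big)-\kappa\Big)_+ .
\]
Then $\Psi$ has exactly one nonzero fixed point $h_*$, and $\Psi^m(c)\downarrow h_*$ for every constant $c\ge\sup g$. Moreover, $\Psi_\kappa$ has fixed points $\theta_\kappa$ with $\theta_\kappa\uparrow h_*$ as $\kappa\downarrow0$.
\end{lemma}

\begin{proof}
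The maps are monotone, so their iterates starting from $c$ decrease to their largest fixed points, $h_*$ and $\theta_\kappa$.

{\sc Step 1:} uniqueness. Let $h\ne0$ be a fixed point of $\Psi$. Then $h>0$ a.e.\ by \eqref{irr}, so $0<z:=Th\le z_*:=Th_*$ a.e. By the symmetry of $W$,
\[
0=\langle h,Th_*\rangle-\langle h_*,Th\rangle=\int_0^1zz_*\Big(\frac{g(y,z)}z-\frac{g(y,z_*)}{z_*}\Big)dy .
\]
Strict concavity gives $z=z_*$, and hence $h=h_*$.

{\sc Step 2:} existence. As $\kappa\downarrow0$, the $\theta_\kappa$ increase to a fixed point of $\Psi$. It remains to find, for small $\kappa$, a nonzero $\theta$ with $\theta\le\Psi_\kappa(\theta)$.

Since $R_0>1$, monotone convergence provides $\ee,z_0,M>0$ and a set $E$ with two properties. First, $g(y,z)\ge(1-\ee)R(y)z$ for $y\in E$ and $z\le z_0$. Second, the Hilbert--Schmidt operator $\one_E\sqrt R\,T^{[M]}\sqrt R\,\one_E$ has norm $\mu>1/(1-\ee)$. Multiplying a nonnegative top eigenfunction by $\sqrt R$, we get a bounded nonzero $\phi\ge0$, supported in $E$, with $RT^{[M]}\phi=\mu\phi$ on $E$. We scale it so that $T^{[M]}\phi\le z_0$. Then $g(\cdot,T^{[M]}\phi)\ge(1+c')\phi$ for some $c'>0$.

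Put $\theta=\phi\one_{\{\phi>\eta\}}$. We have
\[
0\le T^{[M]}(\phi-\theta)\le M\eta\,|\{0<\phi\le\eta\}|=o(\eta)\qquad\text{as }\eta\to0 .
\]
Since $g(y,\cdot)$ is $\bar R$-Lipschitz, for $\kappa\le1/M$ we get
\[
\Psi_\kappa(\theta)\ge\theta+c'\eta-o(\eta)-(\bar R+1)\kappa\qquad\text{on }\{\theta>0\}.
\]
It suffices to take first $\eta$ and then $\kappa$ small.
\end{proof}

\subsection{Approximate solutions}
If $0\le u\le1$, the map $t\mapsto\K u(t)$ is continuous in $L^1(0,1)$, because translations are continuous in $L^1(\rr)$. So every solution of \eqref{KM} is continuous in $L^1(0,1)$.

\begin{lemma}\label{l:comp}
Let $V^n:\rr\times[0,1]\to[0,1]$ be nondecreasing in $t$, and assume that
\begin{equation}\label{approx}
\sup_{t\in\rr}\|V^n(t)-f(\K V^n(t))\|_*\to0 .
\end{equation}
\begin{itemize}
\item[(i)] Every weak$^*$ limit point of $V^n(+\infty)$ is $0$ or $\rho$.
\item[(ii)] Along a subsequence, $\|V^n(t)-u(t)\|_*\to0$ for every $t$, where $u$ is a nondecreasing solution of \eqref{KM}.
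\item[(iii)] If $u(t_0)\notin\{0,\rho\}$ for some $t_0$, then $u$ is an outbreak solution, $u(+\infty)=\rho$, and the convergence in {\rm(ii)} is uniform in $t\in\rr$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t\to+\infty$ in \eqref{approx} and use \eqref{weakstrong}. This shows that the limit points in (i) solve the first equation in \eqref{stat}, and (i) follows.

Next, extract a subsequence converging weakly$^*$ to some $u$ in $L^\infty(\rr\times[0,1])$. Since $b\in L^1$, we have $(b*V^n)(t)\to(b*u)(t)$ weakly$^*$ for every $t$. By \eqref{weakstrong}, $\K V^n(t)\to\K u(t)$ in $L^1$. Hence $V^n(t)\to f(\K u(t))$ in $\|\cdot\|_*$ for every $t$, which proves (ii).

The limits $u(\pm\infty)$ also solve the first equation in \eqref{stat}. In the situation of (iii) they must therefore be $0$ and $\rho$. The limit points of $V^n(+\infty)$ dominate $u(t_0)$, so they equal $\rho$. Similarly $V^n(-\infty)\to0$. For each $x$, the monotone functions $t\mapsto\int_0^xV^n(t)$ thus converge pointwise on $[-\infty,+\infty]$ to a continuous limit, and hence uniformly. They are $1$-Lipschitz in $x$, so the convergence is also uniform in $x$.
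\end{proof}

\begin{lemma}\label{l:exist}
An outbreak solution exists, and every outbreak solution satisfies $u(+\infty)=\rho$.
\end{lemma}

\begin{proof}
The second claim holds because $u(+\infty)$ is a nonzero stationary solution. For the first, let $0<\ee<1/2$. Start from $V_0\equiv\ee\rho$ and define
\[
V_{m+1}=\ee\rho\one_{\{t<0\}}+f(\K V_m)\one_{\{t\ge0\}} .
\]
By concavity $f(\K V_0)\ge\ee\rho$, so $V_m$ is nondecreasing in both $m$ and $t$. The limit $V^\ee$ solves \eqref{KM} for $t\ge0$. For $t<0$ the error is $O(\ee)$ in $L^1$. Also $V^\ee(+\infty)=\rho$. Translate $V^\ee$ so that its integral crosses $\bar\rho/2$ at $t=0$, let $\ee\to0$, and apply Lemma \ref{l:comp}.
\end{proof}

\section{Convergence results for the stochastic model}\label{s:conv}

\subsection{The threshold construction}\label{ss:sellke}
We use Sellke's representation \cite{Sel}. Let $Q_j$ be independent exponential variables of mean $1$, independent of the profiles and of $S_n$. A vertex $j\notin S_n$ is infected as soon as its cumulative exposure
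\begin{equation}\label{force}
F^n_j(t)=\sigma^n_j\one_{\{t\ge0\}}+\frac1n\sum_kA_{jk}\Lambda_k(t-\tau_k)
\end{equation}
reaches $Q_j$. Here $\sigma^n\ge0$ is a deterministic initial dose, which is zero except in \S\ref{s:non}. When $\sigma^n=0$, the infection hazards are those of the model in the Introduction, so the two processes have the same law.

The process is built recursively. Suppose that $k_1,\dots,k_l$ and their infection times are known. Using only their profiles in \eqref{force}, compute the infection time of each remaining vertex; it is $0$ on $S_n$ and may be $+\infty$. Let $k_{l+1}$ be the vertex with the smallest such time, ties being broken by label. Then $\tau_{k_1}\le\dots\le\tau_{k_n}$.

Let $\mathcal F_l$ be generated by $Q$, $S_n$ and the profiles of $k_1,\dots,k_l$. Then $k_{l+1}$ is $\mathcal F_l$-measurable. Given $\mathcal F_l$, the unused profiles are independent and have their original laws.

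\subsection{An estimate that is uniform in time}

\begin{proposition}\label{p:approx}
Assume that $|S_n|/n\to0$ in probability and $\sigma^n\to\sigma$ in $L^1(0,1)$. Then
\[
\sup_{t\in\rr}\big\|U^n(t)-f\big(\sigma\one_{\{t\ge0\}}+\K U^n(t)\big)\big\|_*\to0\qquad\text{in probability.}
\]
\end{proposition}

\begin{proof}
{\sc Step 1:} we average the profiles. Fix $M$ and put
\[
B_k(a)=\E\min\{\Lambda_k(a),M\},\qquad L_k(t)=\min\{\Lambda_k(t-\tau_k),M\},\qquad\bar L_k(t)=B_k(t-\tau_k).
\]
We claim that $\sup_t\|L(t)-\bar L(t)\|_*\to0$ in probability. Since these functions are bounded by $M$, it suffices to treat $\int_0^x$ for a fixed $x$. For $a\in[0,+\infty]$, the process
\[
X_m(a)=\sum_{l\le m}|I^n_{k_l}\cap[0,x]|\,\big(\min\{\Lambda_{k_l}(a),M\}-B_{k_l}(a)\big)
\]
is an $\mathcal F_m$-martingale. By Doob's inequality, $\E\max_m|X_m(a)|^2\le4M^2/n$.

Choose $0=a_0<\dots<a_N=+\infty$ with $\int_{a_{i-1}}^{a_i}\bar b\le\ee$, so that $B_k(a_i)-B_k(a_{i-1})\le\ee$ for all $k$. For any $t$, the indices $l$ with $a_{i-1}\le t-\tau_{k_l}<a_i$ are consecutive. By the monotonicity of the profiles,
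\[
\sup_t\Big|\int_0^x(L(t)-\bar L(t))\Big|\le\ee+2\sum_{i=0}^N\max_m|X_m(a_i)| .
\]
This proves the claim.

{\sc Step 2:} we identify the exposure. Put $\omega(M)=\sup_{n,k}\E(\ell^n_k-M)_+$, which tends to $0$ as $M\to\infty$. Note that $|\bar L-b^n*U^n|\le\omega(M)$. By \eqref{cut},
\begin{align*}
\|F^n(t)-\sigma\one_{\{t\ge0\}}-\K U^n(t)\|_1\le{}&\|\sigma^n-\sigma\|_1+\langle d_n,(\ell^n-M)_+\rangle+4M\|W_n-W\|_\Box\\
&+\|T(L(t)-\bar L(t))\|_1+\omega(M)\|W\|_1+\iint d(y)|b^n-b|\,da\,dy .
\end{align*}
The second term has mean at most $\omega(M)\|W_n\|_1$. The fourth vanishes uniformly in $t$, by {\sc Step 1} and \eqref{weakstrong}. The last vanishes by (H2) and dominated convergence. Letting $n\to\infty$ and then $M\to\infty$, we find that the left-hand side tends to $0$ in probability, uniformly in $t$.

{\sc Step 3:} we average the thresholds. The functions $\sigma\one_{\{t\ge0\}}+\K U^n(t)$ lie in a fixed, deterministic, compact subset of $L^1$. Given $\eta>0$, choose a finite $\eta^2$-net $h_1,\dots,h_N\ge0$ of this set. Regard $Q$ as a step function. By Chebyshev's inequality, with probability tending to one we have, for all $i$,
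\[
\|\one_{\{Q\le h_i\}}-f(h_i)\|_*\le\eta,\qquad\big|\{|Q-h_i|\le\eta\}\big|\le3\eta .
\]
For each $t$, choose $h_i$ within $\eta^2$ of $\sigma\one_{\{t\ge0\}}+\K U^n(t)$. By {\sc Step 2}, with probability tending to one, $\|F^n(t)-h_i\|_1\le2\eta^2$ for all $t$. Outside $S_n$ we have $U^n(t)=\one_{\{Q\le F^n(t)\}}$. This differs from $\one_{\{Q\le h_i\}}$ only where $|Q-h_i|\le\eta$ or $|F^n(t)-h_i|>\eta$, which is a set of measure at most $5\eta$. The supremum in the statement is therefore at most $|S_n|/n+6\eta+\eta^2$.
\end{proof}

\subsection{Convergence to the set of outbreak solutions}
Fix $0<c_*<\bar\rho/2$ and put $t_n=\inf\{t:\int_0^1U^n(t)\ge c_*\}$, which is finite on $\M_n$. Let $\mathcal O$ be the set of outbreak solutions with $\int_0^1u(0)=c_*$.

\begin{proposition}\label{p:set}
Assume {\rm(H1)--(H3)}, $R_0>1$, and $|S_n|/n\to0$ in probability. Then
\[
\one_{\M_n^c}Z_n\to0\quad\text{and}\quad\one_{\M_n}\inf_{u\in\mathcal O}\,\sup_{t\in\rr}\|U^n(t_n+t)-u(t)\|_*\to0\qquad\text{in probability.}
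\]
\end{proposition}

\begin{proof}
Realize all the processes on one probability space. By Proposition \ref{p:approx}, every subsequence has a further subsequence along which $U^n$ satisfies \eqref{approx} almost surely. It suffices to prove almost sure convergence along it.

The first claim follows from Lemma \ref{l:comp}(i). For the second, apply Lemma \ref{l:comp}(ii) to $V^n=U^n(t_n+\cdot)$, along those $n$ for which $\M_n$ occurs. Any limit $u$ satisfies $\int u(t)\le c_*$ for $t<0$ and $\int u(t)\ge c_*$ for $t>0$. By continuity $\int u(0)=c_*$, and Lemma \ref{l:comp}(iii) concludes the proof.
\end{proof}

\begin{remark}\label{r:sir}
In the Markov case, {\sc Step 1} above also applies to the monotone function $\one_{\{D_k\le a\}}$ in place of $\Lambda_k(a)$. It shows that the indicator of the recovered vertices is close to $\int_0^\infty\gamma e^{-\gamma a}U^n(t-a)\,da$ in $\|\cdot\|_*$, uniformly in $t$. Thus \eqref{mainconv} gives the uniform convergence of all three compartments.
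\end{remark}

\begin{remark}\label{r:ode}
Let $(s^n,i^n,r^n)$ solve \eqref{SIR} with data $W_n,\beta^n,\gamma^n$ as in the Markov model, and suppose that $\|1-s^n(0)\|_1\to0$. Put $V^n=(i^n+r^n-r^n(0))\one_{\{t\ge0\}}$. Then $s^n=s^n(0)\exp(-T_n(b^n*V^n))$ for $t\ge0$, so \eqref{approx} holds by \eqref{cut} and (H2). If $\liminf_n\int V^n(+\infty)>0$, the proof above shows that suitable translates of $V^n$ approach $\mathcal O$ uniformly.
\end{remark}

\section{Uniqueness of the outbreak solution}\label{s:uniq}

\subsection{Proof of uniqueness ({\sc Case 1})}
Here $T$ is compact. We repeatedly use the following fact. If the multipliers $a_j$ are uniformly bounded and tend to $0$ a.e., then
\begin{equation}\label{mult}
\|a_jT\|\to0\quad\text{and}\quad\|Ta_j\|\to0 .
\end{equation}
The first limit holds because strong convergence is uniform on compact sets, and the second follows by taking adjoints.

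For $\re\zeta\ge0$, set $b_\zeta(y)=\int_0^\infty e^{-\zeta a}b(y,a)\,da$ and $T_\zeta h=T(b_\zeta h)$. By \eqref{mult}, the function $\lambda\mapsto\|\sqrt{b_\lambda}\,T\sqrt{b_\lambda}\|$ is continuous on $\rr_+$ and goes from $R_0$ to $0$. Let $\alpha>0$ be a point where it equals $1$. A nonnegative top eigenfunction gives a nonzero $\phi\in L^2$ with $\phi\ge0$ and $T_\alpha\phi=\phi$. By \eqref{irr}, $\phi>0$ a.e. Put $\psi=b_\alpha\phi$. Then $T\psi=\phi$, and
\begin{equation}\label{dual}
\langle\psi,T_\zeta h\rangle=\langle\phi,b_\zeta h\rangle,\qquad\text{in particular}\qquad\langle\psi,(1-T_\alpha)h\rangle=0 .
\end{equation}

\begin{lemma}\label{l:res}
There is $\lambda\in\,]0,\alpha[$ such that $1-T_\zeta$ is invertible for $\re\zeta\ge\lambda$, $\zeta\ne\alpha$. On this half-plane the inverse is bounded outside any neighbourhood of $\alpha$. If $p$ is an $L^2$-valued function, analytic near $\alpha$, and $\langle\psi,p(\alpha)\rangle=0$, then $(1-T_\zeta)^{-1}p(\zeta)$ has a removable singularity at $\alpha$.
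\end{lemma}

\begin{proof}
Let $T_\zeta h=h$ with $\re\zeta\ge\alpha$. Then $|h|\le T(|b_\zeta||h|)$. Pairing with $\psi$ gives
\[
\langle\phi,b_\alpha|h|\rangle\le\langle\phi,|b_\zeta||h|\rangle .
\]
If $\zeta\neq\alpha$, then $|b_\zeta|<b_\alpha$ a.e., and so $h=0$.

If $\zeta=\alpha$ and $h$ is real, then $h_+\le T_\alpha h_+$, and equality holds by \eqref{dual}. By \eqref{irr}, $h$ has constant sign. Applying this to $h-c\phi$, with $c$ chosen so that $\langle\psi,h-c\phi\rangle=0$, we see that the kernel of $1-T_\alpha$ is spanned by $\phi$.

By the Riemann--Lebesgue lemma and \eqref{mult}, $\|T_\zeta\|\to0$ as $|\zeta|\to\infty$ in $\re\zeta\ge0$. By the analytic Fredholm theorem, $(1-T_\zeta)^{-1}$ is meromorphic in $\re\zeta>0$, with finitely many poles in $\re\zeta\ge\alpha/2$. This gives $\lambda$ and the bound.

Finally, suppose that $(1-T_\zeta)^{-1}p(\zeta)$ has a pole at $\alpha$. Its leading Laurent coefficient is then $c\phi$ with $c\neq0$. If $h$ is the next coefficient, then $(1-T_\alpha)h-cT'_\alpha\phi$ equals $p(\alpha)$ or $0$, according as the pole is simple or not. Pairing with $\psi$ gives $c\langle\phi,b'_\alpha\phi\rangle=0$. This is impossible, because $b'_\alpha<0$ a.e.
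\end{proof}

We next determine the decay of an outbreak solution $u$ at $-\infty$. Put
\[
B(y,a)=\int_0^\infty e^{-\alpha s}b(y,a+s)\,ds,\qquad m(t)=\int_0^\infty\langle\phi,B(\cdot,a)u(t-a)\rangle\,da .
\]

\begin{lemma}\label{l:decay}
The function $m$ is continuous, positive and nondecreasing. As $t\to-\infty$, both $m(t)$ and $\|u(t)\|_2$ are of the form $e^{(\alpha+o(1))t}$.
\end{lemma}

\begin{proof}
Write $N(t)=\|u(t)\|_2$ and $F=\K u$. Since $u$ is nondecreasing, $m\le CN$ and $\|(b*u)(t)\|_2\le\bar RN(t)$.

{\sc Step 1:} we show that $N\le Cm$ near $-\infty$. Otherwise there are $s_j\to-\infty$ with $N(s_j)>jm(s_j)$. The functions $v_j(a)=u(s_j-a)/N(s_j)$ are bounded in $L^\infty(\rr_+;L^2)$. Along a subsequence they converge weakly$^*$ to some $v\ge0$, and $\iint\phi Bv=0$. Since $B>0$ a.e.\ on $\{b>0\}$, we get $bv=0$ a.e. Hence $(b*u)(s_j)/N(s_j)\to0$ weakly in $L^2$. By the compactness of $T$, $\|F(s_j)\|_2/N(s_j)\to0$. This contradicts $u\le F$.

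{\sc Step 2:} we derive a differential inequality. From $B(\cdot,0)=b_\alpha$, $\partial_aB=\alpha B-b$ and $\phi=T\psi$ we obtain
\[
m'=\alpha m+\langle\psi,u\rangle-\langle\psi,F\rangle=\alpha m-\langle\psi,F-f(F)\rangle .
\]
In particular $0\le m'\le\alpha m$. Since $m\not\equiv0$, it follows that $m>0$. Moreover $0\le F-f(F)\le\min\{1,F\}F$, and $F(t)\downarrow0$ a.e.\ as $t\to-\infty$. So, by \eqref{mult} and {\sc Step 1},
\[
\|F(t)-f(F(t))\|_2\le\|\min\{1,F(t)\}T\|\,\bar RN(t)=o(m(t)).
\]
Thus $m'/m\to\alpha$, and the lemma follows.
\end{proof}

Now let $u_1,u_2$ be outbreak solutions, with associated functions $m_1,m_2$ and $F_i=\K u_i$. Given a small $\eta>0$, translate them so that $m_1(0)=m_2(0)=\eta$. As $\eta\to0$, the new time origins move to $-\infty$. Hence, by \eqref{mult},
\[
\ee:=\big\|\min\{1,F_1(0)+F_2(0)\}\,T\big\|
\]
can be made arbitrarily small. Let $\lambda$ be as in Lemma \ref{l:res}, and put
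\[
\|v\|_{(\lambda)}^2=\int_\rr e^{-2\lambda t}\|v(t)\|_2^2\,dt,\qquad\hat v(\zeta)=\int_\rr e^{-\zeta t}v(t)\,dt .
\]
The function $v=(u_1-u_2)\one_{\{t\le0\}}$ has $\|v\|_{(\lambda)}<\infty$, by Lemma \ref{l:decay}. For $t\le0$, the mean value theorem gives $v=q\,\K v$, with $0\le1-q\le\min\{1,F_1(0)+F_2(0)\}$. Therefore, on the whole line,
\begin{equation}\label{split}
v=\K v-h-e,\qquad h:=\one_{\{t\le0\}}(1-q)\K v,\qquad e:=\one_{\{t>0\}}\K v .
\end{equation}
By Young's inequality, $\|h\|_{(\lambda)}\le\ee\bar R\|v\|_{(\lambda)}$. The function $e$ is bounded in $L^2$ and vanishes for $t\le0$, so $\hat e$ is analytic in $\re\zeta>0$. Furthermore,
\[
\langle\psi,\hat e(\alpha)\rangle=\int_0^\infty\!\!\int_0^\infty e^{-\alpha s}\langle\phi,b(\cdot,a+s)v(-a)\rangle\,da\,ds=m_1(0)-m_2(0)=0 .
\]
Transforming \eqref{split} on the line $\re\zeta=\lambda$, we obtain
\[
\hat v=-(1-T_\zeta)^{-1}\hat h-(1-T_\zeta)^{-1}\hat e .
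\]
By Lemma \ref{l:res}, the last term belongs to the Hardy space $H^2$ of the half-plane $\re\zeta>\lambda$. By the Paley--Wiener theorem, it is the transform of a function that vanishes for $t<0$. So, for $t<0$, $v$ agrees with the inverse transform of the first term. Plancherel's identity now gives
\[
\|v\|_{(\lambda)}\le C\|h\|_{(\lambda)}\le C\ee\bar R\|v\|_{(\lambda)},
\]
where $C$ does not depend on $\eta$. Choosing $\eta$ small, we conclude that $u_1=u_2$ for $t\le0$.

For $t>0$ we then have
\begin{equation}\label{forward}
\|(u_1-u_2)(t)\|_2\le\|T\|\int_0^t\bar b(a)\|(u_1-u_2)(t-a)\|_2\,da .
\end{equation}
Choose $\mu$ with $\|T\|\int e^{-\mu a}\bar b(a)\,da<1$. Then \eqref{forward} forces $\sup_te^{-\mu t}\|(u_1-u_2)(t)\|_2=0$. Hence $u_1=u_2$. \qed

\subsection{Proof of uniqueness ({\sc Case 2})}
If $w\in L^2$ we are in {\sc Case 1}, so we assume $w\notin L^2$. The idea is that small outbreaks now grow so fast that a constant factor is worth only a negligible shift in time.

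{\sc Step 1:} growth. For an outbreak solution $u$, put $F=\K u$ and $m(t)=\langle w,(b*u)(t)\rangle$. Then $m$ is continuous, nondecreasing and bounded, with $m(-\infty)=0$, and
\[
c_0m(t)w\le F(t)\le C_0m(t)w .
\]
For each $\delta>0$ there is $c_\delta>0$ such that
\[
m(t+\delta)\ge c_\delta\langle w,u(t)\rangle\ge c_\delta\langle w,f(c_0m(t)w)\rangle .
\]
By monotone convergence, $\langle w,f(zw)\rangle/z\to\|w\|_2^2=+\infty$ as $z\downarrow0$. So, if $\eta$ is small enough in terms of $\delta$, then $m(t)=\eta$ implies $m(t+\delta)\ge C_0\eta/c_0$.

{\sc Step 2:} comparison. Let $u_1,u_2$ be outbreak solutions, and choose $s_i$ with $m_i(s_i)=\eta$. By {\sc Step 1}, $F_1(s_1)\le F_2(s_2+\delta)$. The form of $b$ shows that both $F_i$ solve
\[
\partial_tF=-\gamma F+T(\beta f(F)).
\]
For $t\ge0$, let $D(t)$ be the essential supremum of $(F_1(s_1+t)-F_2(s_2+\delta+t))_+/w$. This function is bounded and $D(0)=0$. Since $F_2(s_2+\delta+t)\ge c_0\eta w$, we have
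\[
\big(f(F_1(s_1+t))-f(F_2(s_2+\delta+t))\big)_+\le e^{-c_0\eta w}wD(t)\le\frac{D(t)}{c_0\eta}.
\]
As $T1\le C_0\|w\|_1w$, variation of constants gives $D(t)\le C_\eta\int_0^tD$. Hence $D\equiv0$. Exchanging the roles of the two solutions and putting $s=s_2-s_1$, we obtain
\begin{equation}\label{sandwich}
u_2(t+s-\delta)\le u_1(t)\le u_2(t+s+\delta)\qquad\text{for }t\ge s_1+\delta .
\end{equation}

{\sc Step 3:} conclusion. Let $\delta\to0$ and $\eta\to0$. Then $s_1\to t_*:=\inf\{t:m_1(t)>0\}\ge-\infty$. Applying \eqref{sandwich} at a time when $0<\int u_1(t)<\bar\rho$, we see that $s$ stays bounded. If $\bar s$ is a limit point of $s$, then $u_1(t)=u_2(t+\bar s)$ for all $t>t_*$. If $t_*$ is finite, both sides vanish for $t\le t_*$, by continuity and monotonicity. \qed

\subsection{Conclusion of the proof of Theorem \ref{thm:main}}
By Lemma \ref{l:exist} and the two uniqueness proofs, the outbreak solutions are the translates of one function $u$, and $u(+\infty)=\rho$. The continuous nondecreasing function $t\mapsto\int u(t)$ takes all but countably many values in $]0,\bar\rho/2[$ exactly once. If $c_*$ is such a value, $\mathcal O$ consists of one translate of $u$. Then \eqref{mainconv} follows from Proposition \ref{p:set}. \qed

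\section{The probability of a major outbreak}\label{s:prob}

This section proves Theorem \ref{thm:prob}. Draw an arc from $k$ to $j$ if $k$, once infected, would ever contact $j$. Equivalently, the arc is present when $\xi_{jk}\le A_{jk}\ell_k/n$, where the $\xi_{jk}$ are independent exponential variables of mean $1$. The set of vertices ever infected from $S$ is the set $C(S)$ of vertices reachable from $S$. We write $C(j)=C(\{j\})$.

The functions $g^n(y,\cdot)$ are $\bar R$-Lipschitz. Together with (H3) and approximation by simple functions, this gives
\begin{equation}\label{gconv}
g^n(\cdot,z^n)\to g(\cdot,z)\text{ in }L^1\qquad\text{whenever }0\le z^n\to z\text{ in }L^1 .
\end{equation}

\subsection{The upper bound}
Consider the branching process in which an individual of type $k$ draws a copy $\ell$ of $\ell_k$, and then has a Poisson number of children of type $j$ with mean $A_{jk}\ell/n$. Exploring the contacts breadth first embeds $C(j)$ in this process, started from type $j$.

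Mark each individual independently with probability $\delta$. Let $q^n_m(j)$ be the probability that generation $m$ is nonempty or that an earlier generation contains a mark. Then
\[
q^n_0=1,\qquad q^n_{m+1}=\delta+(1-\delta)g^n(\cdot,T_nq^n_m),\qquad p^n_j\le q^n_m(j)+(1-\delta)^{\bar\rho n/2}.
\]
Let $n\to\infty$, using \eqref{cut} and \eqref{gconv}, and then let $\delta\to0$. The functions $q^n_m$ converge in $L^1$ to $\Psi^m(1)$, which decreases to $\pi$ by Lemma \ref{l:fix}. Hence $\|(p^n-\pi)_+\|_1\to0$.

\subsection{The lower bound}
Fix $\kappa\in\,]0,1[$, and put $\theta=\theta_\kappa$, $E=\{\theta>0\}$ and $\ee=\kappa^2/3$. By the definition of $\theta_\kappa$,
\begin{equation}\label{margin}
g\big(\cdot,(T^{[1/\kappa]}\theta-\kappa)_+\big)\ge\theta+\kappa\one_E .
\end{equation}
In particular $\theta\le1-\kappa$. Choose sets of vertices $E_n$, and vectors $0\le\theta^n\le1-\kappa$ supported in $E_n$, such that $\one_{E_n}\to\one_E$ and $\theta^n\to\theta$ in $L^1$.

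{\sc Step 1:} a drift estimate. For a set of vertices $D$, put
\begin{align*}
G_k(D)&=1-\E\exp\Big(-\sum_{j\notin D}\theta^n_jf(A_{jk}\ell_k/n)\Big),\\
e_k(D)&=\big(\theta^n_k+\kappa\one_{E_n}(k)-G_k(D)\big)_+ .
\end{align*}
Note that $e_k(D)$ increases with $D$. We claim that
\begin{equation}\label{drift}
\max\Big\{\sum_ke_k(D):\ |D\cap E_n|\le2\ee n\Big\}=o(n).
\end{equation}
Since $0\le x-f(x)\le x\min\{1,x\}$, the $L^1$ distance between $G(D)$ and $g^n(\cdot,T_n(\theta^n\one_{D^c}))$ is at most
\[
\frac1{n^2}\sum_{j,k}A_{jk}\,\E\big[\ell_k\min\{1,A_{jk}\ell_k/n\}\big].
\]
This tends to $0$, by Lemma \ref{l:heavy} and uniform integrability. By \eqref{cut}, $T_n(\theta^n\one_{D^c})-T(\theta\one_{D^c})\to0$ in $L^1$, uniformly in $D$. Finally, for $D$ as in \eqref{drift} and $n$ large,
\[
T(\theta\one_{D^c})\ge T^{[1/\kappa]}\theta-\kappa^{-1}\int_0^1\one_D\one_E\ge T^{[1/\kappa]}\theta-\kappa .
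\]
The claim now follows from the monotonicity and Lipschitz continuity of $g^n(y,\cdot)$, together with \eqref{gconv} and \eqref{margin}.

{\sc Step 2:} a supermartingale. We explore $C(S)$ for a deterministic set $S$. Initially the vertices of $S$ are discovered and active. At each step we take an active vertex $k$, and call $D_k$ the set discovered so far. We reveal $\ell_k$ and the arcs from $k$ to $D_k^c$. Their endpoints become discovered and active, and $k$ becomes inactive.

Let $Y$ be the product of $1-\theta^n_j$ over the active vertices. Since $\kappa\le1-\theta^n_k\le1$, this step multiplies $Y$ by a factor whose conditional mean is at most
\[
\frac{1-G_k(D_k)}{1-\theta^n_k}\le1+\frac{e_k(D_k)-\kappa\one_{E_n}(k)}{1-\theta^n_k}\le\exp\big(e_k(D_k)/\kappa-\kappa\one_{E_n}(k)\big).
\]
At the end of the exploration $Y=1$, and so
\[
\E\exp\Big(\kappa|C(S)\cap E_n|-\frac1\kappa\sum_{k\in C(S)}e_k(D_k)\Big)\le\prod_{j\in S}(1-\theta^n_j).
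\]
We have $e_k(D_k)\le e_k(C(S))$. Hence \eqref{drift} gives, uniformly in $S$,
\begin{equation}\label{ld}
\E\Big[e^{\kappa|C(S)\cap E_n|}\,\one_{\{|C(S)\cap E_n|\le2\ee n\}}\Big]\le e^{o(n)}\prod_{j\in S}(1-\theta^n_j).
\end{equation}

{\sc Step 3:} from many initial cases to one. Put $a_j=\PP(|C(j)|\le\ee n)$. Suppose that $|C(j)|\le\ee n$ for all $j\in S$, and add the vertices of $S$ one at a time. Each addition enlarges the reachable set by at most $\ee n$. So either $|C(S)\cap E_n|\le\ee n$, or one of the at most $n$ initial segments $S'$ of $S$ satisfies
\[
\ee n<|C(S')\cap E_n|\le2\ee n .
\]
The events $\{|C(j)|\le\ee n\}$ are decreasing in the independent variables $\ell_k$ and $-\xi_{ik}$. By Harris' inequality and \eqref{ld},
\begin{equation}\label{harris}
\prod_{j\in S}a_j\le e^{o(n)}\Big(\prod_{j\in S}(1-\theta^n_j)+ne^{-\kappa\ee n}\Big).
\end{equation}

Let $\delta>0$ be so small that $\delta\log(1/\kappa)<\kappa\ee$. Suppose that, for infinitely many $n$, there is a set $S$ of $\lceil\delta n\rceil$ vertices with $a_j\ge(1+\delta)(1-\theta^n_j)$. For large $n$,
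\[
\prod_{j\in S}(1-\theta^n_j)\ge\kappa^{\delta n+1}\ge ne^{-\kappa\ee n}.
\]
Then \eqref{harris} yields $(1+\delta)^{\delta n}\le2e^{o(n)}$, which is false. So, for large $n$, all but at most $\delta n$ vertices satisfy $1-a_j\ge\theta^n_j-\delta$.

{\sc Step 4:} conclusion. Proposition \ref{p:set} holds for every sequence of single initial cases. Therefore
\[
\max_j\PP\big(\ee n<|C(j)|<\bar\rho n/2\big)\to0,
\]
and so $p^n_j\ge1-a_j-o(1)$ uniformly in $j$. Since $\delta$ is arbitrarily small, {\sc Step 3} gives $\|(\theta_\kappa-p^n)_+\|_1\to0$. Letting $\kappa\downarrow0$ and using Lemma \ref{l:fix}, we get $\|(\pi-p^n)_+\|_1\to0$. Together with the upper bound, this proves Theorem \ref{thm:prob}. \qed

\section{A graphon with a continuum of epidemic curves}\label{s:non}

We finally prove Theorem \ref{thm:non}. The kernel $1/\max\{x,y\}$ is that of the uniformly grown random graph; see \cite{BJR07}. In the variable $\log x$ the solutions below resemble travelling waves, and we build them with the usual sub- and supersolutions of that theory; compare \cite{DK}.

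{\sc Step 1:} the linear problem. For $0<\nu<1$, a direct computation gives
\[
Tx^{-\nu}=\chi(\nu)x^{-\nu}-\frac1\nu,\qquad\chi(\nu)=\frac1{\nu(1-\nu)} .
\]
Schur's test with $x^{-1/2}$ shows that $\|T\|\le4$. Testing with $x^{-\nu}$ as $\nu\uparrow1/2$ shows that $\|T\|=4$. Hence $R_0=4R$. For $1/2<\nu<1$, the function $\phi=\nu x^{-\nu}-(1-\nu)x^{\nu-1}$ satisfies
\[
0<\phi\le x^{-\nu},\qquad T\phi=\chi(\nu)\phi .
\]

Write $b_\lambda=\int_0^\infty e^{-\lambda a}b(a)\,da$, and define $\lambda=\lambda(\nu)>0$ by $\chi(\nu)b_\lambda=1$. This is a continuous, strictly increasing function of $\nu\in[1/2,1[$. Since $\chi'(1/2)=0$, the derivative of $p\mapsto\chi(p\nu)b_{p\lambda}$ at $p=1$ is negative for $\nu=1/2$. It is therefore negative for all $\nu$ in some interval $]1/2,\nu_0[$. Let $J$ be the image of this interval under $\lambda(\cdot)$.

Fix such a $\nu$, and choose $1<p<1/\nu$ with $\omega:=\chi(p\nu)b_{p\lambda}<1$. The functions $v=e^{\lambda t}\phi$ and $z=e^{p\lambda t}x^{-p\nu}$ satisfy
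\begin{equation}\label{vz}
\K v=v,\qquad\K z\le\omega z,\qquad v^p\le z .
\end{equation}
For a given $K$, equation \eqref{KM} has at most one solution with
\begin{equation}\label{pinch}
v-Kz\le u\le v .
\end{equation}
Indeed, the difference $h$ of two such solutions satisfies $|h|\le Kz$ and $|h|\le\K|h|$. Hence $|h|\le\omega^jKz$ for every $j$.

{\sc Step 2:} a small initial dose. Let $m$ vanish for $t<0$ and solve $m=1+\chi(\nu)\,b*m$ for $t\ge0$. The function $m$ is nondecreasing. By the renewal theorem, $e^{-\lambda t}m(t)$ is bounded by some $C$ and converges to some $c>0$. The function $v^\ee=\ee m(t)\phi$ solves $v^\ee=\ee\phi\one_{\{t\ge0\}}+\K v^\ee$. Set
\[
u_0=v^\ee,\qquad u_{j+1}=f\big(\ee\phi\one_{\{t\ge0\}}+\K u_j\big).
\]
The sequence $u_j$ decreases, and each $u_j$ is nondecreasing in $t$. Using $f(s)\ge s-s^p$ and \eqref{vz}, we obtain by induction
\begin{equation}\label{bounds}
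v^\ee-\frac{(C\ee)^p}{1-\omega}\,z\le u_j\le v^\ee .
\end{equation}
The limit $u^\ee$ obeys the same bounds, vanishes for $t<0$, and solves
\begin{equation}\label{dose}
u^\ee=f\big(\ee\phi\one_{\{t\ge0\}}+\K u^\ee\big).
\end{equation}
Since $T$ is bounded on $L^2$, the argument of \eqref{forward} shows that $u^\ee$ is the only solution of \eqref{dose} that vanishes for $t<0$.

Define $s_\ee$ by $c\,\ee e^{\lambda s_\ee}=1$. As $\ee\to0$, the translates $u^\ee(s_\ee+\cdot)$ satisfy \eqref{approx}. By \eqref{bounds}, their limit points satisfy \eqref{pinch} with $K=(C/c)^p/(1-\omega)$. So, by Lemma \ref{l:comp}, they converge uniformly to an outbreak solution $u_\lambda$. Since $p\nu<1$, integrating \eqref{pinch} in $x$ proves (i).

{\sc Step 3:} the stochastic model. Run the process of \S\ref{ss:sellke} with $S_n=\emptyset$ and $\sigma^n=\ee\phi^n$, where $\phi^n$ consists of the averages of $\phi$ over the intervals $I^n_j$. Fix $\ee$. By Proposition \ref{p:approx} and the proof of Lemma \ref{l:comp}(ii), the limit points of $U^n$ solve \eqref{dose} and vanish for $t<0$. Hence $\|U^n(t)-u^\ee(t)\|_*\to0$ in probability, for every $t$.

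By a diagonal argument, there is $\ee_n\to0$ such that, with $\sigma^n=\ee_n\phi^n$ and $t_n=s_{\ee_n}$,
\[
\|U^n(t_n+t)-u_\lambda(t)\|_*\to0\qquad\text{in probability, for every rational }t .
\]
Proposition \ref{p:approx} with $\sigma=0$ and Lemma \ref{l:comp}(iii) make this convergence uniform in $t$.

Finally, the exponential law has no memory. So this process has the law of the original model in which each $j$ belongs to $S_n$ independently, with probability $f(\ee_n\phi^n_j)$. Then $\E|S_n|\le\ee_n\|\phi\|_1n=o(n)$, which proves (ii). \qed

\appendix
\section{Classical results used in the proofs}\label{s:tools}

\begin{itemize}
\item \emph{Analytic Fredholm theorem} \cite[Theorem VI.14]{RS}. Let $T_\zeta$ be an analytic family of compact operators on a Hilbert space, defined on a connected open set. If $1-T_\zeta$ is invertible at one point, then its inverse is meromorphic on the whole set, and its poles are the points where $1-T_\zeta$ has a nontrivial kernel.
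\item \emph{Paley--Wiener theorem} \cite[\S1.8]{ABHN}. Let $H$ be a Hilbert space. An $H$-valued analytic function $G$ on $\re\zeta>\lambda$ satisfies $\sup_{\mu>\lambda}\int\|G(\mu+i\xi)\|^2d\xi<\infty$ if and only if it is the Laplace transform of a function $v$ on $\rr_+$ with $e^{-\lambda t}v\in L^2(\rr_+;H)$.
\item \emph{Harris' inequality} \cite{EPW}. If finitely many events are all decreasing in the same family of independent real random variables, then the probability of their intersection is at least the product of their probabilities.
\item \emph{Renewal theorem} \cite[Chapter XI]{Fel}. Let $k$ be a probability density on $\rr_+$ with finite mean $\mu$, and let $h\ge0$ be bounded, nonincreasing and integrable on $\rr_+$. Then the locally bounded solution of $y=h+k*y$ is bounded and converges to $\mu^{-1}\int h$.
\end{itemize}

\end{document}
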